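# Treewidth in O(1.69ⁿ) time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that computes the treewidth of an $n$-vertex graph in $O(1.69^n)$ time and $O(1.6181^n)$ space. This improves the $O(1.7347^n)$ time bound of Fomin and Villanger from 2010. We also improve the best polynomial-space bound from $O(2.6151^n)$ to $O(2.5616^n)$.

## 1. Introduction

### Previous results

The fastest exact algorithms for treewidth list all potential maximal cliques and then run the dynamic program of Bouchitté and Todinca [3]. Faster listing gave the running times

- $O(1.8899^n)$, by Fomin, Kratsch, Todinca and Villanger [5];
- $O(1.7549^n)$, by Fomin and Villanger [6];
- $O(1.7347^n)$, by Fomin and Villanger [7].

The last bound dates from 2010 and is still quoted as the record in May 2026 [9].

In polynomial space, Bodlaender et al. [2] obtained $O(2.9512^n)$. Fomin and Villanger [6] improved this to $O(2.6151^n)$; see also [10].

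I know of no later classical improvement of either record. (A preprint announcing a refutation of the Exponential Time Hypothesis is cited in [14]. I have not examined it and know of no treewidth bound derived from it. Nothing below depends on it.)

### New results

**Theorem 1.** The treewidth of an $n$-vertex graph, and an optimal tree decomposition, can be computed deterministically in $O(1.69^n)$ time and $O(1.6181^n)$ space.

**Theorem 2.** The treewidth of an $n$-vertex graph can be computed deterministically in $O(2.5616^n)$ time and polynomial space.

The time in Theorem 1 is exponentially smaller than the best known bound on the number of potential maximal cliques. We do not improve that combinatorial bound. Our algorithm tabulates only small connected sets and then searches for a single central bag.

### The idea and its sources

The search targets the kind of Fibonacci bottleneck that Xiao, Kloks and Poon [13] overcame for edge dominating set. In their enumeration of vertex covers, branching on a vertex of degree at least three is cheap, and degree two is the bottleneck. They remove some degree-two branchings by looking one step ahead, in their tail rule. They bound the remaining ones using two different budgets and take the better bound.

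Loosely analogous steps appear in our growth of one side of a separator.

1. An exchange argument (Lemma 6) lets us assume that every separator vertex on which we branch has two neighbours on the far side. Vertices with at most one unexplored neighbour then need no branching.
2. Branchings on vertices with two unexplored neighbours are charged to a second budget, the size of the far side. When this charge is too small, a one-step look-ahead makes up the difference (Lemma 9).
3. We take the better of the searches from the two sides (Lemma 10).

Several other ingredients are known. Lemma 2 is a weighted form of the main lemma of [6]; see also [8]. The weights are used as in measure and conquer [4]. Lemma 3 is the recurrence of Arnborg, Corneil and Proskurowski [1]. Central bags appear in [2, 6], and Tamaki [12] tabulates only one side of each separation. Lemma 7 refines a case distinction of [7]. The exchange argument resembles Marx's pushing of separators [11]. All proofs are included.

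### Notation

The input is $G=(V,E)$ with $n\ge1$ vertices. For a vertex set $C$, the set $N(C)$ consists of the vertices outside $C$ that have a neighbour in $C$, and $N[C]=C\cup N(C)$. A vertex *sees* $C$ if it lies in $N(C)$. We write $C+v$ and $C-v$ for adding and removing a vertex.

Connected sets are nonempty. An *$\Omega$-component* is the vertex set of a component of $G-\Omega$. The notation $O^*$ hides factors polynomial in $n$.

## 2. Weighted search trees

A *weighted search tree* is a rooted tree of bounded degree and polynomial depth, with edge weights in $(0,1]$, such that

- the children of a node and their edge weights can be computed in polynomial time;
- the weights of the edges from a node to its children sum to at most 1.

The weight of a node is the product of the edge weights on its path from the root. All our weights and thresholds are products of polynomially many factors from a fixed finite set of algebraic numbers, so they can be compared in polynomial time.

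**Lemma 1.** The leaf weights of a weighted search tree sum to at most 1. For $0<\varepsilon\le1$, the leaves of weight at least $\varepsilon$ can be listed in $O^*(1/\varepsilon)$ time and polynomial space.

*Proof.* By induction, the leaves have total weight at most 1, and so do the nodes at any fixed depth. Each depth therefore has at most $1/\varepsilon$ nodes of weight at least $\varepsilon$. Run a depth-first search that discards lighter nodes. ∎

**Lemma 2.** Let $z$ be a vertex of a graph, and let $p,q>0$ with $p+q\le1$. For a connected set $C\ni z$ put
$$w(C)=p^{|C|-1}q^{|N(C)|}.$$
Then $\sum_C w(C)\le1$. The sets with $w(C)\ge\varepsilon$ can be listed in $O^*(1/\varepsilon)$ time and polynomial space.

*Proof.* Start with $\{z\}$. While the current set has a neighbour that has not been rejected, pick the first such neighbour. Either add it, with weight $p$, or reject it, with weight $q$. Each $C$ appears at exactly one leaf, and that leaf has weight $w(C)$. Apply Lemma 1. ∎

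## 3. Feasible sets and centers

We decide whether $\operatorname{tw}(G)\le k$ separately for each $k$. From now on $k$ is fixed, and *decomposition* means tree decomposition of width at most $k$.

- A set $\Omega\subseteq V$ is *admissible* if it is contained in a bag of some decomposition of $G$. Subsets of admissible sets are admissible.
- A connected set $C$ is *feasible* if $G[N[C]]$ has a decomposition with a bag containing $N(C)$.

**Lemma 3.**

(a) $\Omega$ is admissible if and only if $|\Omega|\le k+1$ and every $\Omega$-component is feasible.

(b) A connected set $C$ is feasible if and only if $|N(C)|\le k$ and, for some $v\in C$, every component of $G[C-v]$ is feasible.

*Proof.* For the "if" directions, create a bag $\Omega$ in (a), or $N(C)+v$ in (b). For each component $D$, attach a decomposition of $G[N[D]]$ to this bag, at a bag containing $N(D)$.

For "only if" in (a), restrict the decomposition to $N[D]$ for each $\Omega$-component $D$.

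For "only if" in (b), root the decomposition at a bag containing $N(C)$. The nodes whose bags meet $C$ form a subtree. Let $t$ be its top node, and let $v\in C$ lie in the bag of $t$. Each vertex of $N(C)$ occurs both at the root and in this subtree, so it occurs at $t$. The bag of $t$ thus contains $N(C)+v$, which gives $|N(C)|\le k$. Every component $D$ of $G[C-v]$ has $N(D)\subseteq N(C)+v$, so restriction to $N[D]$ shows that $D$ is feasible. ∎

Call a set $C$ *small* if
$$|C|+|N[C]|\le n+1,\qquad\text{equivalently}\qquad 2|C|+|N(C)|\le n+1.$$
Subsets of small sets are small. A *center* is an admissible set $\Omega$ such that every $\Omega$-component is small.

**Lemma 4.** $\operatorname{tw}(G)\le k$ if and only if a center exists.

*Proof.* A center is admissible, so its existence implies $\operatorname{tw}(G)\le k$.

Suppose that $\operatorname{tw}(G)\le k$ but no center exists. Choose an admissible $\Omega$ and a non-small $\Omega$-component $C$ with $|C|$ minimum. Take $v\in C$ as in Lemma 3(b), and put $\Omega'=N(C)+v$.

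The $\Omega'$-components are the components of $G[C-v]$ and the $N(C)$-components other than $C$. The former are feasible by the choice of $v$. The latter are feasible because $N(C)\subseteq\Omega$ is admissible. Since $|\Omega'|\le k+1$, the set $\Omega'$ is admissible.

The components of $G[C-v]$ are small by the minimality of $|C|$. Any other $\Omega'$-component $D$ is disjoint from $N[C]$, so
$$|D|+|N[D]|\le (n-|N[C]|)+(n-|C|)<n.$$
Thus $\Omega'$ is a center, a contradiction. ∎

**The table.** Let $\varphi=(1+\sqrt5)/2<1.6181$. In Lemma 2 take $p=\varphi^{-2}$ and $q=\varphi^{-1}$. Every small connected set then has weight at least $\varphi^{-n}$, so all such sets can be listed in $O^*(\varphi^n)$ time.

We process them in order of size, decide their feasibility by Lemma 3(b), and store the witness $v$. With this table, Lemma 3(a) tests in polynomial time whether a given set is a center. From a center, the stored witnesses yield a decomposition of $G$.

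It remains to find a center when one exists.

## 4. Minimum centers

A *minimum center* is a center of minimum cardinality. Write $s$ for this cardinality and put $r=n-s$. For a minimum center $\Omega$ and $z\in\Omega$, let $D_z$ be the union of the $\Omega$-components that $z$ sees.

**Lemma 5.** Let $\Omega$ be a minimum center. Then $|D_z|\ge(r+1)/2$ for every $z\in\Omega$. Consequently any two vertices of $\Omega$, equal or not, see a common $\Omega$-component.

*Proof.* The set $\Omega-z$ is admissible but is not a center. Its only new component is $D_z+z$, which therefore is not small. This component has at most $s-1$ neighbours, so
$$2(|D_z|+1)+s-1\ge n+2.$$
This is the first claim. The second follows because all the sets $D_z$ lie in $V\setminus\Omega$, which has $r$ elements. ∎

**Lemma 6 (pushing).** Let $\Omega$ be a minimum center, and let $b,v\in\Omega$ be distinct and nonadjacent. Suppose that $v$ has exactly one neighbour $u$ in $D_b$. Let $K$ be the $\Omega$-component containing $u$, and put
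$$Y=(D_v\setminus K)+v,\qquad \Omega'=\Omega-v+u.$$
Then $\Omega'$ is a minimum center. The $\Omega'$-components are $Y$, the components of $G[K-u]$, and the $\Omega$-components that $v$ does not see. Moreover, $b$ does not see $Y$.

*Proof.* The description of the components holds because $u$ is the only neighbour of $v$ in $K$. Since $|\Omega'|=|\Omega|$, it suffices to show that the new components are small and feasible.

*The component $Y$.* The only $\Omega$-component seen by both $b$ and $v$ is $K$. Hence $Y$ is disjoint from $D_b$, and $b$ does not see $Y$. Using Lemma 5, we get
$$|N(Y)|\le s-1\le k,\qquad |Y|\le r-|D_b|+1\le (r+1)/2.$$
So $2|Y|+|N(Y)|\le n$, and $Y$ is small. The components of $G[Y-v]$ are $\Omega$-components, so $Y$ is feasible by Lemma 3(b).

*A component $D$ of $G[K-u]$.* It is small because $D\subseteq K$. Take a decomposition of $G[N[K]]$ with a bag containing $N(K)$, and replace $v$ by $u$ in every bag. Since $uv$ is an edge, the bags containing $u$ still form a subtree. We obtain a decomposition of $G[N[K]-v]$ with a bag containing $N(K)-v+u$.

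The vertex $v$ does not see $D$. Hence $N[D]\subseteq N[K]-v$ and $N(D)\subseteq N(K)-v+u$. Restriction to $N[D]$ shows that $D$ is feasible. ∎

Call a set $\Omega$ *easy* if one of the following holds.

- **(E1)** $\Omega=N(C)$ for a small connected set $C$.
- **(E2)** $\Omega=N(Q-z)$ for a connected set $Q$ and a vertex $z\in Q$ with $\frac74(|Q|-1)+|N(Q)|\le n$.

All easy sets can be listed in $O^*(1.68^n)$ time. For (E1), use the table. For (E2), use Lemma 2 with $p=1.68^{-7/4}<0.404$, $q=1.68^{-1}<0.596$ and $\varepsilon=1.68^{-n}$.

Call an $\Omega$-component $X$ *good* if there are a vertex $b\in N(X)$ and a union $A$ of one or two other $\Omega$-components such that
$$b\text{ does not see }A\qquad\text{and}\qquad \Omega=N(X)\cup N(A).\tag{1}$$

**Lemma 7.** Let $\Omega$ be a minimum center that is not easy. There is a probability distribution on its good components $X$ with
$$\mathbb E|X|\le \xi r\qquad\text{and}\qquad \mathbb E|N(X)|\ge\eta s,$$
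where $(\xi,\eta)=(\frac13,\frac23)$ or $(\xi,\eta)=(\frac27,\frac35)$.

*Proof.* Since (E1) fails, no $\Omega$-component is seen by all vertices of $\Omega$. In particular, $\Omega\ne\emptyset$.

By Lemma 5, we can choose an inclusion-minimal family $\mathcal F$ of $\Omega$-components such that any two vertices of $\Omega$, equal or not, see a common member. Let $\ell\le r$ be the total size of its members. Let $\mathcal F_z$ be the set of members that $z$ sees, and let $Q_z$ be their union. Then $N(Q_z)=\Omega$, and hence $|\mathcal F_z|\ge2$.

The set $Q_z+z$ is connected, and its neighbourhood is disjoint from every member of $\mathcal F$. So $|N(Q_z+z)|\le n-\ell$. Since (E2) fails,
$$|Q_z|>\tfrac47\ell\qquad\text{for every }z\in\Omega.\tag{2}$$

By the minimality of $\mathcal F$, for each $X\in\mathcal F$ there are $a,b\in\Omega$ with
$$\mathcal F_a\cap\mathcal F_b=\{X\}.\tag{3}$$
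Thus $|X|\ge|Q_a|+|Q_b|-\ell>\ell/7$. By (2), the members that a vertex does not see have total size less than $3\ell/7$. So **each vertex of $\Omega$ sees all but at most two members of $\mathcal F$.**

It follows that every $X\in\mathcal F$ is good: take $a,b$ as in (3), and let $A=Q_a\setminus X$. It also follows from (3) that $|\mathcal F|\le5$. Finally, $|\mathcal F|\ge3$, because a vertex that misses one member still sees two others.

*Case $|\mathcal F|=3$.* Choose $X$ uniformly. Then $\mathbb E|X|=\ell/3$, and each vertex of $\Omega$ sees $X$ with probability at least $2/3$.

*Case $|\mathcal F|=5$.* Choose $X$ uniformly. Then $\mathbb E|X|=\ell/5\le 2r/7$, and each vertex of $\Omega$ sees $X$ with probability at least $3/5$.

*Case $|\mathcal F|=4$.* In (3) we have $|\mathcal F_a|+|\mathcal F_b|\le5$. So every member lies in some two-element set $\mathcal F_z$. These two-element sets pairwise intersect and cover four members, so they form a star with three edges. Let $Z$ be their common member.

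Every $\mathcal F_z$ meets all three edges. It therefore contains either $Z$ and another member, or all three members other than $Z$. Choose $Z$ with probability $2/5$ and each other member with probability $1/5$. Each vertex of $\Omega$ then sees $X$ with probability at least $3/5$.

Some vertex of $\Omega$ does not see $Z$, so $|Z|<3\ell/7$ by (2). Hence $\mathbb E|X|=(\ell+|Z|)/5<2\ell/7$. ∎

After guessing a good component, we search for an object of the following kind.

**Definition.** Let $H$ be a graph and $b$ a vertex of $H$. Let $A\subseteq V(H)\setminus N_H[b]$ induce a graph with one or two components. Put $S=N_H(A)$, and let $B$ be the component of $H-S$ containing $b$. The set $A$ is *pushed* in $(H,b)$ if

- **(P1)** $N_H(B)=S$, and
- **(P2)** every vertex of $S$ that is not adjacent to $b$ has at least two neighbours in $B$.

Note that $N_H[B]\cap A=\emptyset$. For a connected set $X$ of $G$ and $b\in N(X)$, write
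$$H_{X,b}=G[(V\setminus N[X])+b].$$

**Lemma 8.** Let $X$ be a good component of a minimum center, with vertex $b$ as in (1). Then $(H_{X,b},b)$ has a pushed set whose neighbourhood $S$ in $H_{X,b}$ makes $N(X)\cup S$ a minimum center.

*Proof.* Keep $X$ and $b$ fixed. Consider all pairs $(\Omega,A)$ such that $\Omega$ is a minimum center, $X$ is an $\Omega$-component, $A$ is a union of one or two other $\Omega$-components, and (1) holds. Choose such a pair with $|A|$ maximum.

In $H_{X,b}$, the neighbourhood of $A$ is $S=\Omega\setminus N(X)$, and $B=(D_b\setminus X)+b$. By Lemma 5, each $v\in S$ has a neighbour in $D_b$. None of its neighbours lies in $X$. This proves (P1).

Suppose that (P2) fails at $v$. Then $v$ is not adjacent to $b$ and has exactly one neighbour $u$ in $D_b$. Apply Lemma 6 to obtain $\Omega'$ and $Y$, and put $A'=A\cup Y$. We check that $(\Omega',A')$ is an eligible pair.

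- Since $v$ does not see $X$, the set $X$ is an $\Omega'$-component.
- The vertex $v$ sees at least one component of $G[A]$. All the components of $G[A]$ that it sees lie in $Y$, because $A\cap D_b=\emptyset$. So $A'$ is a union of one or two $\Omega'$-components other than $X$.
- The vertex $b$ sees neither $A$ nor $Y$.
- The vertex $u$ sees $Y$, and every vertex of $\Omega-v$ sees $X$ or $A$. So $\Omega'=N(X)\cup N(A')$.

Since $|A'|>|A|$, this contradicts the choice of $A$. ∎

## 5. Listing pushed sets

In this section, $H$ has $h\le n$ vertices, $b$ is a vertex of $H$, and all neighbourhoods are taken in $H$. Put
$$\lambda=0.75,\qquad \kappa=0.578,\qquad \mu=0.932,\qquad \tau=\lambda\kappa/\mu<0.466.$$

**Lemma 9.** For $0<\varepsilon\le1$, in $O^*(1/\varepsilon)$ time and polynomial space one can list a family containing every pushed set $A$ with
$$\lambda^{|A|}\,(\lambda\kappa)^{|S|}\,\mu^{\,h-|A|-|S|}\ge\varepsilon,\qquad\text{where } S=N(A).\tag{4}$$

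*Proof.* We build one weighted search tree for every set $T\subseteq V(H)\setminus N[b]$ of size one or two.

**States.** A state is a partition of $V(H)$ into five sets: $I$ (inside), $R$ (rejected), $F$ (frontier), $M$ (marked) and $U$ (untouched). It *agrees* with a pushed set $A$ if
$$I\subseteq A,\qquad R\subseteq S,\qquad F\subseteq A\cup S,\qquad M\cap A=\emptyset.$$
The root state is
$$I=T,\qquad F=N(T)\setminus N[b],\qquad R=N(T)\cap N[b],\qquad M=N[b]\setminus N(T),$$
with all other vertices in $U$. It agrees with $A$ whenever $T\subseteq A$. A state with $F=\emptyset$ is a leaf and outputs $I$.

**Operations.**

- *Take $v\in F$:* move $v$ to $I$, its neighbours in $U$ to $F$, and its neighbours in $M$ to $R$. This preserves agreement if $v\in A$.
- *Reject $v\in F$:* move $v$ to $R$. This preserves agreement if $v\in S$.
- *Protect $u_1,u_2$:* move all of $N[\{u_1,u_2\}]\cap U$ to $M$. This preserves agreement if $u_1,u_2\in B$.

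Two invariants hold at the root and are preserved by all operations: no edge joins $I$ to $U\cup M$, and $N[b]\subseteq M\cup R$.

The *outer neighbours* of a vertex are its neighbours in $U\cup M$. In a state that agrees with $A$, we have $B\subseteq U\cup M$. No frontier vertex is adjacent to $b$. So (P2) gives:

> $(*)$ If the state agrees with $A$ and $v\in F\cap S$, then at least two outer neighbours of $v$ lie in $B$.

**Weights.** The weight of a branch is the product, over all vertex moves it makes, of the following factors.

| Move | $U\to F$ | $F\to I$ | $F\to R$ | $U\to M$ | $M\to R$ |
|---|---|---|---|---|---|
| Factor | $\lambda$ | $1$ | $\kappa$ | $\mu$ | $\tau$ |

**The basic step.** A vertex $v\in F$ has *type* $(f,g)$ if it has $f$ neighbours in $U$ and $g$ neighbours in $M$. The basic step at $v$ is as follows.

- If $f+g\le1$, take $v$.
- If $f+g=2$, either take $v$, or reject $v$ and protect its two outer neighbours.
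- If $f+g\ge3$, either take $v$ or reject $v$.

By $(*)$, if the state agrees with $A$, then so does some resulting state. Taking $v$ has weight $\lambda^f\tau^g$. The total weight of the branches is bounded as follows.

| Type | Bound on the total weight |
|---|---|
| $(0,0)$ | $1$ |
| $(1,0)$ | $\lambda=0.75$ |
| $(0,1)$ | $\tau<0.466$ |
| $(1,1)$ | $\lambda\tau+\kappa\mu<0.889$ |
| $g\ge2$ | $\tau^2+\kappa<0.796$ |
| $f\ge2,\ g=1$ | $\lambda^2\tau+\kappa<0.841$ |
| $f\ge3,\ g=0$ | $\lambda^3+\kappa=0.999875$ |

At a non-leaf state, pick the first $v\in F$. Unless its type is $(2,0)$, perform the basic step at $v$.

**Type $(2,0)$.** Let $u_1,u_2\in U$ be the outer neighbours of $v$. Put
$$L=N(\{u_1,u_2\})\cap(U\cup M),\qquad j=|L\cap U|.$$
Taking $v$ has weight $\lambda^2$. Rejecting $v$ and protecting $u_1,u_2$ has weight $\kappa\mu^{2+j}$.

*Case 1: $L=\emptyset$.* Take $v$ without branching. To justify this, suppose that the state agrees with $A$ and $v\in S$. Then $u_1,u_2\in B$ by $(*)$. The set $B\subseteq U\cup M$ is connected and also contains $b$, which is not in $U$. This forces $L\ne\emptyset$, a contradiction.

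*Case 2: $j\ge2$.* Perform the basic step at $v$. The total weight is at most $\lambda^2+\kappa\mu^4<0.999$.

*Case 3: $L\ne\emptyset$ and $j\le1$.* Choose $u\in\{u_1,u_2\}$ with a neighbour in $L$. Perform the basic step at $v$. In the branch that takes $v$, immediately perform the basic step at $u$ as well. We regard this as one step with at most three branches.

Taking $v$ moves only $v,u_1,u_2$. Afterwards, the outer neighbours of $u$ form a nonempty subset of $L$. So $u$ has a type $(f,g)$ with $f\le j$ and $f+g\ge1$. By the table, the total weight is at most
$$0.889\,\lambda^2+\kappa\mu^3<0.97\quad\text{if } j=1,\qquad\qquad 0.796\,\lambda^2+\kappa\mu^2<0.95\quad\text{if } j=0.$$

**Conclusion.** Every step has total weight at most 1 and moves at least one vertex permanently into $I\cup R$. So we have defined weighted search trees.

Let $A$ be pushed, and let $T$ consist of one vertex from each component of $H[A]$. Some root-to-leaf path agrees with $A$ throughout. At its leaf, $N(I)\subseteq R\subseteq S$. Hence $I$ is a union of components of $H[A]$, and $T\subseteq I$ gives $I=A$.

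Consider the factors contributed by each vertex along this path.

- A vertex of $A$ moves only along $U\to F\to I$. It contributes at least $\lambda$.
- A vertex of $S$ moves only along $U\to F\to R$ or $U\to M\to R$. It contributes at least $\lambda\kappa=\mu\tau$.
- Any other vertex can only move from $U$ to $M$. It contributes at least $\mu$.

The weight of the leaf is therefore at least the left side of (4). Apply Lemma 1 to each of the $O(h^2)$ trees. ∎

Now put
$$\alpha=0.7944,\qquad \beta=0.4594.$$

**Lemma 10.** For $0<\varepsilon\le1$, in $O^*(1/\varepsilon)$ time and polynomial space one can list a family containing the neighbourhood $S$ of every pushed set with
$$\alpha^{h-|S|}\beta^{|S|}\ge\varepsilon.$$

*Proof.* Run two searches with threshold $\varepsilon$. The first is that of Lemma 9. The second is that of Lemma 2 in $H$, with $z=b$, $p=0.42$ and $q=0.58$. Output the neighbourhood of every set found. By (P1), finding either $A$ or $B$ produces $S$.

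Let $d=h-|A|-|S|$, so that $|B|\le d$. Let $W_1$ be the left side of (4). The weight of $B$ in the second search is at least $W_2=0.42^{d}\,0.58^{|S|}$. Direct calculation gives
$$\min\{\lambda^4,\ 0.42\,\mu^4\}>0.3164>\alpha^5,\qquad 0.58\,(\lambda\kappa)^4>0.02048>\beta^5.$$
Therefore
$$\max(W_1,W_2)^5\ge W_1^4W_2\ge\bigl(\alpha^{|A|+d}\beta^{|S|}\bigr)^5\ge\varepsilon^5.$$
So at least one of the two searches succeeds. ∎

## 6. Proof of Theorem 1

Let $\delta=0.2072^{1/3}$ and $\varepsilon=\alpha\delta^n$. Since $1.69^3\cdot0.2072>1.0001$, we have $1/\delta<1.69$. Also $\delta<0.592$.

**Algorithm for a fixed $k$.**

1. Build the table of Section 3.
2. List the easy sets, and test whether each is a center.
3. For each $p\in\{0.3284,\ 0.29\}$ and each $z\in V$, use Lemma 2 to list the connected sets $X\ni z$ with
$$w(X)=p^{|X|-1}(1-p)^{|N(X)|}\ge\varepsilon.$$
For each such $X$ and each $b\in N(X)$, run Lemma 10 on $(H_{X,b},b)$ with threshold $\varepsilon/w(X)$. For each output $S$, test whether $N(X)\cup S$ is a center.
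4. If a center was found, return the resulting decomposition. Otherwise report $\operatorname{tw}(G)>k$.

**Time and space.** Steps 1 and 2 take $O^*(1.68^n)$ time. In step 3, the work for one set $X$ is $O^*(w(X)/\varepsilon)$. For fixed $p$ and $z$, the weights $w(X)$ sum to at most 1. So step 3 takes $O^*(1/\varepsilon)=O^*(\delta^{-n})$ time.

Since $1/\delta<1.69$ strictly, the total over all $k$ is $O(1.69^n)$. Only the table needs more than polynomial space, so the space is $O^*(\varphi^n)=O(1.6181^n)$.

**Correctness.** Every positive answer is certified by a center. Conversely, suppose that $\operatorname{tw}(G)\le k$. By Lemma 4 there is a minimum center $\Omega$. If it is easy, step 2 succeeds.

Otherwise, take the distribution and the pair $(\xi,\eta)$ from Lemma 7, and choose $p$ as follows.

- If $(\xi,\eta)=(\frac13,\frac23)$, let $p=0.3284$. Then
$$p\alpha^2>0.20724>\delta^3,\qquad (1-p)^2\beta>0.20721>\delta^3.$$
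- If $(\xi,\eta)=(\frac27,\frac35)$, let $p=0.29$. Then
$$p^2\alpha^5>0.026>\delta^7,\qquad (1-p)^3\beta^2>0.075>\delta^5.$$

In both cases,
$$p^{\xi}\alpha^{1-\xi}\ge\delta\qquad\text{and}\qquad(1-p)^{\eta}\beta^{1-\eta}\ge\delta.\tag{5}$$

For a good component $X$, define
$$W(X)=p^{|X|}\,\alpha^{r-|X|}\,(1-p)^{|N(X)|}\,\beta^{s-|N(X)|}.$$
Its logarithm is an affine function of $|X|$ and $|N(X)|$. It decreases in $|X|$ because $p<\alpha$, and increases in $|N(X)|$ because $1-p>\beta$. Lemma 7 and (5) give
$$\mathbb E\ln W(X)\ \ge\ r\ln\bigl(p^\xi\alpha^{1-\xi}\bigr)+s\ln\bigl((1-p)^\eta\beta^{1-\eta}\bigr)\ \ge\ n\ln\delta.$$
So some good component $X$ has $W(X)\ge\delta^n$.

For this $X$, take $b$ and $S$ from Lemma 8. The disjoint union $N(X)\cup S$ is a minimum center. With $h=|V(H_{X,b})|$, we therefore have
$$|S|=s-|N(X)|,\qquad h-|S|=r-|X|+1.$$
Hence
$$w(X)\,\alpha^{h-|S|}\beta^{|S|}\ \ge\ \alpha W(X)\ \ge\ \varepsilon.$$
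In particular $w(X)\ge\varepsilon$, so step 3 lists $X$. By Lemma 10, the call for $X$ and $b$ outputs $S$. The algorithm thus finds the center $N(X)\cup S$. ∎

## 7. Proof of Theorem 2

We replace the table by the divide-and-conquer procedure of [2].

**Testing a candidate.** By induction from Lemma 3(b), a connected set $C$ is feasible if and only if it has an ordering $v_1,\dots,v_t$ with the following property: for each $i$, the component of $G[\{v_1,\dots,v_i\}]$ containing $v_i$ has at most $k$ neighbours in $G$. Indeed, $v_t$ plays the role of $v$, and the conditions for different components of $G[C-v_t]$ are independent.

The condition at position $i$ depends only on $v_i$ and the *set* of its predecessors. We can therefore try every choice of the set forming the first half of the ordering, and recurse independently on the two halves. This uses polynomial space. Its running time satisfies $T(t)\le 2^{t+1}T(\lceil t/2\rceil)$, so $T(t)=O^*(4^t)$.

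Let $t(\Omega)$ be the size of a largest $\Omega$-component, or 0 if there is none. By Lemma 3(a), we can test whether $\Omega$ is admissible in $O^*(4^{t(\Omega)})$ time and polynomial space.

**Algorithm.** Let $c=(1+\sqrt{17})/2<2.5616$, $p=4/c^2$ and $q=1/c$. Then $p+q=1$. For each $z\in V$, use Lemma 2 to list the connected sets $Q\ni z$ with $w(Q)\ge c^{-n-1}$. For each of the two candidates $\Omega=N(Q)$ and $\Omega=N(Q)+z$, test admissibility provided that
$$4^{t(\Omega)}\le c^{\,n+1}w(Q).\tag{6}$$
Accept if some test succeeds. Since $\sum_Q w(Q)\le1$ for each $z$, the total time is $O^*(c^n)$, and the space is polynomial.

**Correctness.** Acceptance implies $\operatorname{tw}(G)\le k$. Conversely, suppose that $\operatorname{tw}(G)\le k$. Let $\Omega$ be a minimum center, and let $C$ be a largest $\Omega$-component, of size $t$. It suffices to find a set $Q$ that produces $\Omega$ and satisfies (6), because (6) also implies that $Q$ is listed.

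If $N(C)=\Omega$, take $Q=C$. Since $C$ is small,
$$w(Q)\ge p^tq^s=4^tc^{-2t-s}\ge4^tc^{-n-1}.$$

Otherwise choose $z\in\Omega\setminus N(C)$, and take $Q=D_z+z$. By Lemma 5, $N(Q)+z=\Omega$. Put $d=|D_z|$. The sets $C$, $D_z$ and $\Omega$ are disjoint, so $d+t+s\le n$. Lemma 5 also gives $d>r/2$, and hence $d>t$. Since $4/c>1$,
$$c^nw(Q)\ \ge\ c^{\,d+t+s}p^dq^s=(4/c)^d\,c^t\ \ge\ 4^t.$$

So (6) holds in both cases. Trying all $k$ proves the theorem. ∎
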